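# A short proof of the generalized Baxter relations for quantum affine gl(M|N)

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Zhang constructed asymptotic modules over the quantum affine superalgebra of $\mathfrak{gl}(M|N)$ as limits of Kirillov–Reshetikhin modules, and used them to prove generalized Baxter relations. We give a short proof of his theorem, including the construction of the modules. We define the modules by an explicit formula, from which their key $q$-character property is immediate. A determinant argument shows that the formula defines a representation.

## 1. Known results and what is new

Hernandez and Jimbo [HJ] constructed limits of Kirillov–Reshetikhin (KR) modules, and Frenkel and Hernandez [FH] used them to prove generalized Baxter relations. Zhang [Z] treated $U=U_q(\widehat{\mathfrak{gl}}(M|N))$ and constructed asymptotic $U$-modules $W^{(r)}_{a;c}$. His main theorem [Z, Theorem 6.11] describes the $\ell$-weights of irreducible modules. It also expresses the class of a finite-dimensional irreducible module through ratios of the classes $[W^{(r)}_{a;c}]$.

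His proof is the only one I know in the super case, and the sequel [Z3] quotes it. It has two parts.

- A cyclicity theorem for tensor products, the main result of [Z1], gives an inductive system of KR modules. Computations with fusion maps show that the action on the $k$-th module is a Laurent polynomial in $q^k$. Generalized eigenspaces are then followed through the limit.
- The $\ell$-weights of two vector representations are computed using central elements. The information is passed to fundamental modules by the fusion procedure of [Z2], then to KR modules, to asymptotic modules, and to all irreducible modules.

**What is new** is a proof that uses none of these steps. We take one space on which three of the Drinfeld relations hold, and multiply one current by $c^{-1}-zac$. A determinant argument shows that each vector lies in a copy of the KR module for infinitely many values of $c$. Hence all relations of $U$ hold for all $c$.

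The only structural inputs are Facts 1 and 2 below, which [Z] also uses. The conclusion is slightly stronger: the relations hold in the completed Grothendieck ring of $U$-modules, and no ring of fractions is needed.

**Borrowed ideas.**

- Multiplying a current by a polynomial is the shift homomorphism of [FT]; see also [H, §4.5].
- In the non-super case, Zhang [Z4, Appendix] factorized the modules obtained by the limit procedure over shifted algebras. We reverse the logic and take such a formula as the definition. No theory of shifted superalgebras, such as [HLL], is needed.
- Simple modules have been studied without using explicit Serre relations, for example in [N].
- Section 5 adapts arguments of Mukhin and Young [MY, Theorem 3.6 and Proposition 3.8], who also use continuation in the highest weight.
- Lemma 3 is the standard argument of [FR].

## 2. Setting and statement

Let $q\in\mathbb C^\times$ not be a root of unity, and let $M,N\ge1$. Put $I=\{1,\dots,M+N\}$ and $I_0=I\setminus\{M+N\}$. Put $q_j=q$ for $j\le M$ and $q_j=q^{-1}$ for $j>M$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i\in I_0$, and only $\alpha_M$ is odd. Let $Q_+=\bigoplus_i\mathbb Z_{\ge0}\alpha_i$, with height function $\operatorname{ht}$.

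### The algebra

The Hopf superalgebra $U$ is generated by the coefficients of the entries of two matrices $T^\pm(z)$, which are power series in $z^{\pm1}$. They satisfy the RTT relations for the Perk–Schultz matrix [Z, Definition 3.1]. The constant term $T_0^+$ is upper triangular, $T_0^-$ is lower triangular, and their diagonals are mutually inverse. The coproduct is $T^\pm\mapsto T^\pm_{13}T^\pm_{23}$. The algebra is graded by the root lattice, with the $(i,j)$ entries in degree $\epsilon_i-\epsilon_j$. The $q$-Yangian $Y$ is the subalgebra generated by $T^+(z)$ and the inverses of the diagonal entries of $T_0^+$.

Write the Gauss decomposition as $T^\pm=F^\pm K^\pm E^\pm$, with factors lower unitriangular, diagonal and upper unitriangular. Let $K_j^\pm(z)$ be the diagonal entries, and put
$$X_i^+=E^+_{i,i+1}-E^-_{i,i+1},\qquad X_i^-=F^-_{i+1,i}-F^+_{i+1,i},\qquad \psi_i^\pm=K^\pm_{i+1}(K^\pm_i)^{-1}.$$
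Write $X_i^\pm(z)=\sum_{m\in\mathbb Z}X^\pm_{i,m}z^m$ and $\delta(x)=\sum_{m\in\mathbb Z}x^m$. Set
$$g_{ii}(x)=\frac{q_i^{-1}-q_ix}{1-x},\qquad g_{i,i+1}(x)=\frac{q_{i+1}-q_{i+1}^{-1}x}{1-x},\qquad g_{ij}=1\ \text{ otherwise}.$$

**Fact 1** (Ding–Frenkel relations [DF, ZY], in the normalization of [Z1, Theorem 3.5]). *The coefficients of the $X_i^\pm(z)$ and $K_j^\pm(z)$ generate $U$. They satisfy the following relations, among others.*

- **(R1)** *All coefficients of all $K_j^\pm(z)$ commute.*
- **(R2)** *$K_j^\varepsilon(z)X_i^\pm(u)K_j^\varepsilon(z)^{-1}=g_{ij}(z/u)^{\mp1}X_i^\pm(u)$ for $\varepsilon=\pm$, expanded in $z^{\varepsilon1}$.*
- **(R3)** *$[X_i^+(z),X_j^-(u)]=\delta_{ij}(q_i-q_i^{-1})\,\delta(z/u)\,(\psi_i^+(z)-\psi_i^-(z))$, where the bracket is the supercommutator.*

**Fact 2** (evaluation [Z1, Proposition 3.3]). *The entries of $T_0^\pm$ generate $U_q(\mathfrak{gl}(M|N))$. Its Chevalley generators are, up to scalars, the $X^\pm_{i,0}$ and the constant terms $K^\pm_{j,0}$. For $b\in\mathbb C^\times$, the rule $T^\pm(z)\mapsto T_0^\pm-(zb)^{\pm1}T_0^\mp$ defines a homomorphism $\mathrm{ev}_b$ from $U$ onto this subalgebra.*

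### Category O and ℓ-weights

A *weight* is a tuple of eigenvalues of the $K^+_{j,0}$ together with a parity. An element of $U$ of degree $\alpha$ multiplies weights by a fixed weight $q^\alpha$, and the map $\alpha\mapsto q^\alpha$ is injective. Weights are ordered by $q^{Q_+}$.

The category $\mathcal O$ consists of the $Y$-modules that are sums of finite-dimensional weight spaces, with weights in finitely many cones $\mu q^{-Q_+}$. Let $\mathcal O_U$ be the category of $U$-modules with the same property.

For either category, $K_0$ denotes the completed Grothendieck ring, as in [Z, §6]. It consists of the sums $\sum n_L[L]$ over irreducibles such that $\bigoplus L^{\oplus|n_L|}$ lies in the category. The class of a module is the sum of its composition factors in the sense of [K, Chapter 9], and $[V][V']=[V\otimes V']$. Restriction gives a ring homomorphism $K_0(\mathcal O_U)\to K_0(\mathcal O)$.

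An *$\ell$-weight* is a tuple $\mathbf f=((f_j^+,f_j^-)_{j\in I};\sigma)$ with $f_j^\pm\in\mathbb C((z^{\pm1}))^\times$ and $\sigma\in\mathbb Z_2$. These tuples form an abelian group. For $V\in\mathcal O_U$, let $V_{\mathbf f}$ be the joint generalized eigenspace of the $K_j^\pm(z)$ with eigenvalues $f_j^\pm$ and parity $\sigma$. The *$q$-character* is
$$\chi_q(V)=\sum_{\mathbf f}(\dim V_{\mathbf f})\,\mathbf f.$$
It lies in the commutative ring of formal sums that have finitely many terms of each weight and are supported on finitely many cones.

Call $\mathbf f$ *rational* if

- $f_j^\pm\in\mathbb C[[z^{\pm1}]]$ and $f_j^+(0)f_j^-(\infty)=1$ for all $j\in I$, and
- for each $i\in I_0$, the two series $f_{i+1}^\pm/f_i^\pm$ expand the same rational function.

The rational $\ell$-weights form a subgroup. It contains the *simple $\ell$-roots*
$$A_{i,b}=\big((g_{ij}(zb)^{-1})_{j\in I};\,|\alpha_i|\big),\qquad i\in I_0,\ b\in\mathbb C^\times,$$
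where each entry is expanded both at $0$ and at $\infty$.

### KR modules

Fix $r\in I_0$ and $a\in\mathbb C^\times$. For $c\in\mathbb C^\times$ put
$$P_c(z)=c^{-1}-zac,\qquad \eta=\begin{cases}c,&r\le M,\\1,&r>M.\end{cases}$$
Define the even rational $\ell$-weight $\mathbf w_c=\mathbf w^{(r)}_{a;c}$ by
$$w_j^+(z)=\begin{cases}\eta\,(1-za),&j\le r,\\ \eta\,P_c(z),&j>r,\end{cases}\qquad w_j^-(z)=-\frac{w_j^+(z)}{za\eta^2}.$$

Let $k\ge1$ and $c=q_r^k$. Take the irreducible $U_q(\mathfrak{gl}(M|N))$-module with an even highest weight vector $\omega_k$ on which $K^+_{j,0}$ acts by $w_j^+(0)$. The *KR module* $W_k$ is its pullback by $\mathrm{ev}_{a\eta^2}$. The entries of $T^\pm(z)$ above the diagonal kill $\omega_k$, so $\omega_k$ has $\ell$-weight $\mathbf w_c$.

### The theorems

**Theorem A.** *There are a superspace $W$ and modules $W^{(r)}_{a;c}=(W,\rho_c)\in\mathcal O_U$, for $c\in\mathbb C^\times$, with the following properties.*

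1. *For $x\in U$ and $v\in W$, the vector $\rho_c(x)v$ is a Laurent polynomial in $c$.*
2. *For $c=q_r^k$, the module $W^{(r)}_{a;c}$ contains $W_k$ as a submodule. Each $v\in W$ lies in this submodule for all large $k$.*
3. *The normalized $q$-character $\mathbf w_c^{-1}\chi_q(W^{(r)}_{a;c})$ does not depend on $c$.*

Section 7 checks that these are exactly Zhang's modules.

**Theorem B.**

1. *An irreducible module $V\in\mathcal O_U$ has a rational highest $\ell$-weight $\mathbf f$. Every $\ell$-weight of $V$ is $\mathbf f$ times a product of elements $A_{i,b}^{-1}$.*
2. *The classes $[W^{(r)}_{a;1}]$ are invertible in $K_0(\mathcal O_U)$. For every finite-dimensional $V\in\mathcal O_U$,*
$$[V]=\sum_{n=1}^{\dim V}[D_n]\,\mathbf m_n$$
*in $K_0(\mathcal O_U)$, and hence in $K_0(\mathcal O)$. Here each $D_n$ is a one-dimensional $U$-module, and each $\mathbf m_n$ is a product of ratios $[W^{(r)}_{a;c}]/[W^{(r)}_{a;1}]$ with $r\in I_0$ and $a,c\in\mathbb C^\times$.*

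Zhang records only the series $f_j^+$ and the parity. Forgetting the $f_j^-$ turns our $A_{i,b}$ into his simple $\ell$-roots, with $b$ rescaled by a power of $q$. By (4) below, it sends rational $\ell$-weights into his set $\mathbf R_U$. So Theorem B contains both parts of [Z, Theorem 6.11].

## 3. Highest weight modules for three relations

A *current module* is a superspace $V=\bigoplus_{\beta\in Q_+}V[\beta]$, with $V[0]=\mathbb C\omega$ a line, equipped with

- series of operators $X_i^\pm(z)$ of parity $|\alpha_i|$ that map $V[\beta]$ to $V[\beta\mp\alpha_i]$, and
- even invertible series $K_j^\pm(z)\in\operatorname{End}(V)((z^{\pm1}))$ that preserve each $V[\beta]$,

such that (R1)–(R3) hold. No other relation is imposed, and the $K_j^\pm(z)$ may be Laurent series.

The *top $\ell$-weight* $\mathbf f$ is the $\ell$-weight of $\omega$. A *word* is a vector $X^-_{i_1,m_1}\cdots X^-_{i_l,m_l}\omega$. By (R2),
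$$K_j^\pm(z)\,X^-_{i_1}(u_1)\cdots X^-_{i_l}(u_l)\omega=f_j^\pm(z)\prod_{s=1}^l g_{i_sj}(z/u_s)\;X^-_{i_1}(u_1)\cdots X^-_{i_l}(u_l)\omega.\tag{1}$$
By (1) and (R3), the words span a submodule. Call $V$ *reduced* if

- **(a)** the words span $V$, and
- **(b)** for $\beta\ne0$, no nonzero vector of $V[\beta]$ is killed by all $X^+_{i,m}$.

Condition (b) holds if and only if every nonzero graded submodule contains $\omega$. Indeed, in a nonzero graded submodule without $\omega$, a vector of minimal height violates (b). Conversely, the vectors violating (b) span a space stable under the $K_j^\pm$, by (R2). Applying the $X^-_{i,m}$ repeatedly to that space gives a graded submodule without $\omega$.

**Lemma 1.** *For each $\ell$-weight $\mathbf f$ there is a reduced current module $L(\mathbf f)$ with top $\ell$-weight $\mathbf f$. It is unique up to isomorphism.*

*Proof.* Let $\widetilde L$ have the formal words as a basis. Define $X^-$ by concatenation and $K^\pm$ by (1). Define $X^+$ recursively by $X^+\omega=0$ and (R3). All relations hold by construction, except possibly (R2) for $X^+$.

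To check it, conjugate (R3) by $K=K_j^\varepsilon(t)$. The right side is unchanged, so
$$[KX_i^+(z)K^{-1},X_l^-(u)]=g_{lj}(t/u)^{-1}[X_i^+(z),X_l^-(u)].$$
The last bracket contains the factor $\delta_{il}\delta(z/u)$, so we may replace $g_{lj}(t/u)$ by $g_{ij}(t/z)$. Thus $KX_i^+(z)K^{-1}-g_{ij}(t/z)^{-1}X_i^+(z)$ supercommutes with every $X_l^-(u)$. It kills $\omega$, so it is zero.

Let $R$ be the sum of all graded submodules of $\widetilde L$ not containing $\omega$. Then $\widetilde L/R$ is reduced. Any reduced module with top $\ell$-weight $\mathbf f$ is a quotient of $\widetilde L$, by (a), (1) and (R3). The kernel is $R$, by (b). ∎

We need two examples.

**Irreducible modules.** Let $V\in\mathcal O_U$ be irreducible. Choose a maximal weight $\mu$ and a common eigenvector $\omega$ of the $K_j^\pm(z)$ of that weight, with $\ell$-weight $\mathbf f$. All $X^+_{i,m}$ kill $\omega$. By Fact 1 the words span a $U$-submodule, which must be $V$. Let $V[\beta]$ be the space of weight $\mu q^{-\beta}$. Then (b) holds by irreducibility, so $V\cong L(\mathbf f)$. In particular, $V$ is determined by its highest $\ell$-weight $\mathbf f$.

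**KR modules.** The module $W_k$ is already an irreducible highest weight module over $U_q(\mathfrak{gl}(M|N))$. So (a) and (b) hold even if only the zero modes $X^\pm_{i,0}$ are allowed. Hence $W_k$ is reduced, and counting words in the zero modes gives
$$W_k\cong L(\mathbf w_{q_r^k}),\qquad \dim W_k[\beta]\le(\operatorname{ht}\beta)!\,.\tag{2}$$

## 4. Proof of Theorem A

**Step 1: the formula.** Let $\mathbf p$ be the even $\ell$-weight with $p_j^\pm=1-za$ for $j\le r$ and $p_j^\pm=1$ for $j>r$. Put $W=L(\mathbf p)$. For $c\in\mathbb C^\times$, define new operators on $W$ by
$$\rho_c(X_i^+(z))=X_i^+(z),\qquad \rho_c(X_i^-(z))=P_c(z)^{\delta_{ir}}X_i^-(z),\qquad \rho_c(K_j^\pm(z))=\frac{w_j^\pm(z)}{p_j^\pm(z)}K_j^\pm(z).\tag{3}$$
All the scalar factors are Laurent polynomials in $z$ and $c$. By (1), $\rho_c(K_j^\pm(z))$ is a power series in $z^{\pm1}$.

Scalar factors do not affect (R1) or (R2). Relation (R3) is also preserved, because $\psi_i^\pm$ is multiplied by $P_c^{\delta_{ir}}$, just as $X_i^-$ is. So $(W,\rho_c)$ is a current module with top $\ell$-weight $\mathbf w_c$. It satisfies (b), since $X^+$ is unchanged.

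The span $L_c\subseteq W$ of its words is therefore reduced, so $L_c\cong L(\mathbf w_c)$. By (2),
$$L_{q_r^k}\cong W_k.$$

**Step 2: the submodules $L_c$ fill $W$.**

**Lemma 2.** *Each $W[\beta]$ is finite-dimensional, and $L_c[\beta]=W[\beta]$ for all but finitely many $c$.*

*Proof.* Take linearly independent words $v_1,\dots,v_d\in W[\beta]$ for the original action. In each of them, replace every letter $X^-_{r,m}$ by
$$c\,\rho_c(X^-_{r,m})=X^-_{r,m}-ac^2X^-_{r,m-1}.$$
We obtain vectors $v_1(c),\dots,v_d(c)$ that are polynomial in $c$, lie in $L_c[\beta]$ for $c\neq0$, and satisfy $v_s(0)=v_s$. Some $d\times d$ minor of their coordinates is a polynomial that is nonzero at $c=0$. So these vectors are independent for all but finitely many $c$.

The numbers $q_r^k$ are distinct. Taking $c=q_r^k$ with $k$ large gives $d\le(\operatorname{ht}\beta)!$ by (2). Thus $W[\beta]$ is finite-dimensional. Taking $v_1,\dots,v_d$ to be a basis gives the second claim. ∎

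**Step 3: all relations of $U$ hold.** Let $x$ be a noncommutative polynomial in the generators of Fact 1 that vanishes in $U$, and let $v\in W$. By (3), $\rho_c(x)v$ is a Laurent polynomial in $c$. By Lemma 2, $v$ lies in $L_{q_r^k}\cong W_k$ for all large $k$. Since $W_k$ is a $U$-module, the Laurent polynomial vanishes at infinitely many points. So it is zero.

Hence $\rho_c$ is a representation of $U$ for every $c\in\mathbb C^\times$, and properties 1 and 2 hold. Its weight spaces are the $W[\beta]$, so it lies in $\mathcal O_U$.

Finally, by (3), the operators $w_j^\pm(z)^{-1}\rho_c(K_j^\pm(z))$ do not depend on $c$. This gives property 3. ∎

## 5. Proof of Theorem B(1)

Let $V\cong L(\mathbf f)$ be irreducible in $\mathcal O_U$.

**The highest $\ell$-weight is rational.** The first condition for rationality holds in any $U$-module. For the second, fix $i\in I_0$ and put $h^\pm=f_{i+1}^\pm/f_i^\pm$. Since $\dim V[\alpha_i]<\infty$, there is a nontrivial finite relation $\sum_m\gamma_mX^-_{i,m}\omega=0$. Applying $X_i^+(z)$ and using (R3), we get
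$$G(z)h^+(z)=G(z)h^-(z),\qquad G(z)=\sum_m\gamma_mz^{-m}\ne0.$$
The exponents on the left are bounded below, and those on the right are bounded above. So both sides are the same Laurent polynomial, and $h^+$ and $h^-$ expand one rational function.

**The other $\ell$-weights.** Let $\mathbf n$ be an $\ell$-weight occurring in $V[\beta]$, where $\beta\ne0$. By (a), there are $i\in I_0$ and an $\ell$-weight $\mathbf e$ occurring in $V[\beta-\alpha_i]$ such that the component $x(u)\colon V_{\mathbf e}\to V_{\mathbf n}$ of $X_i^-(u)$ is nonzero. By induction on height, it suffices to show that $\mathbf n=\mathbf eA_{i,b}^{-1}$ for some $b$.

Let $H\subseteq\operatorname{Hom}(V_{\mathbf e},V_{\mathbf n})$ be the span of the coefficients of $x(u)$. It is nonzero and finite-dimensional. By (R2), it is stable under the coefficients of the conjugations by the $K_j^\pm(z)$. These conjugations commute, and their only eigenvalues are $n_j^\pm/e_j^\pm$.

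Choose a common eigenvector $\lambda\in H^*$ of their transposes, and put $\xi(u)=\lambda(x(u))\ne0$. Then (R2) gives
$$\frac{n_j^\pm(z)}{e_j^\pm(z)}\,\xi(u)=g_{ij}(z/u)\,\xi(u)\qquad(j\in I).$$
Take $j=i$ and the sign $+$. The coefficient of $z$ on the right is $(q_i^{-1}-q_i)u^{-1}\xi(u)$. Hence $u^{-1}\xi(u)=b\,\xi(u)$ for a scalar $b$, and $b\neq0$ because $\xi\ne0$.

We may therefore replace $g_{ij}(z/u)$ by $g_{ij}(zb)$, for all $j$ and both signs. Since $x(u)$ has parity $|\alpha_i|$, we conclude that $\mathbf n=\mathbf eA_{i,b}^{-1}$. ∎

## 6. Proof of Theorem B(2)

**Lemma 3.** *The map $\chi_q$ is an injective ring homomorphism on $K_0(\mathcal O_U)$.*

*Proof.* It is additive on exact sequences. Given a nonzero sum $\sum n_{\mathbf f}[L(\mathbf f)]$, choose $\mathbf f$ of maximal weight with $n_{\mathbf f}\ne0$. The coefficient of $\mathbf f$ in the $q$-character of the sum is $n_{\mathbf f}$. This proves injectivity.

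For multiplicativity, fix a sign and mark the two tensor factors by primes. The coproduct of $T(z)$ is
$$F'K'\,(E'F'')\,K''E''.$$
Let $B=\bigoplus_{\alpha\in Q_+}U_\alpha\otimes U$, and let $J\subset B$ be the ideal formed by the summands with $\alpha\ne0$. One of $E'$ and $F''$ has constant term $1$. So $E'F''$ has unitriangular constant term, and it has a Gauss decomposition over $B[[z^{\pm1}]]$. Modulo $J$ this matrix equals $F''$, so its diagonal Gauss factor is $1$ modulo $J$. Therefore
$$\Delta K_j^\pm(z)\equiv K_j^\pm(z)\otimes K_j^\pm(z)\pmod J.$$
Elements of $J$ strictly raise the weight of the first tensor factor. So on each weight space of $V\otimes V'$, the $\Delta K_j^\pm(z)$ are block triangular, with the same diagonal blocks as $K_j^\pm(z)\otimes K_j^\pm(z)$. Hence $\chi_q(V\otimes V')=\chi_q(V)\chi_q(V')$. ∎

Call a rational $\ell$-weight $\mathbf d$ *scalar* if its components $d_j^\pm=d^\pm$ do not depend on $j$. It is then the $\ell$-weight of a one-dimensional $U$-module of the prescribed parity, given by $T^\pm(z)\mapsto d^\pm(z)\,\mathrm{Id}$. Such a module is invertible under the tensor product.

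**The denominators are invertible.** The $\ell$-weight $\mathbf w^{(r)}_{a;1}$ is scalar, so the submodule $D=L_1$ of $W^{(r)}_{a;1}$ is one-dimensional. Thus
$$[W^{(r)}_{a;1}]=[D]\,(1+[C]),\qquad C=D^{-1}\otimes(W^{(r)}_{a;1}/D).$$
Every weight of $C$ has the form $q^{-\beta}$ with $\beta\in Q_+\setminus\{0\}$. So $\bigoplus_{m\ge0}C^{\otimes m}$ lies in $\mathcal O_U$, and $\sum_{m\geq0}(-[C])^m$ is an inverse of $1+[C]$.

By Theorem A(3) and Lemma 3, the $q$-character of a ratio is a single $\ell$-weight:
$$\chi_q\big([W^{(r)}_{a;c}]/[W^{(r)}_{a;1}]\big)=\mathbf w^{(r)}_{a;c}/\mathbf w^{(r)}_{a;1}=:\mathbf y^{(r)}_{a;c}.$$

**Factoring a rational $\ell$-weight.** Let $\mathbf f$ be rational and let $r\in I_0$. The rational function $h=f_{r+1}^\pm/f_r^\pm$ is regular at $0$ and $\infty$, and $h(0)h(\infty)=1$. So it has equally many poles and zeros in $\mathbb C^\times$. Write them as $a_s^{-1}$ and $(a_sc_s^2)^{-1}$. Then
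$$h(z)=\pm\prod_s\frac{c_s^{-1}-za_sc_s}{1-za_s}.\tag{4}$$
The sign can be absorbed into the product, since the factor with $c_s=-1$ equals $-1$.

For $\mathbf y^{(r)}_{a;c}$, the ratio of components $i+1$ and $i$ is $(c^{-1}-zac)/(1-za)$ if $i=r$, and $1$ otherwise. So, applying (4) for every $r$, we see that $\mathbf f$ is a scalar $\ell$-weight times a product of elements $\mathbf y^{(r)}_{a;c}$. That is, $\mathbf f=\chi_q([D]\,\mathbf m)$, where $D$ is one-dimensional and $\mathbf m$ is a product of ratios as in the theorem.

**Conclusion.** Let $V\in\mathcal O_U$ be finite-dimensional. By Theorem B(1), applied to the composition factors, $\chi_q(V)$ is a sum of $\dim V$ rational $\ell$-weights. Hence
$$\chi_q(V)=\chi_q\Big(\sum_{n=1}^{\dim V}[D_n]\,\mathbf m_n\Big).$$
Lemma 3 gives the identity in $K_0(\mathcal O_U)$, and restriction gives it in $K_0(\mathcal O)$. ∎

## 7. Agreement with Zhang's definitions

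This section only matches definitions. Nothing above depends on it.

Zhang forms the inductive limit of the $W_k$ along maps $\phi_{k,l}(v)=\Phi_{k,l}(\zeta\otimes v)$ for $l<k$. Here $\zeta$ is an even highest weight vector of an auxiliary module $Z$, and $\Phi_{k,l}\colon Z\otimes W_l\to W_k$ is a module map sending $\zeta\otimes\omega_l$ to $\omega_k$. He defines the action of $x$ on a vector by evaluating at $c$ the Laurent polynomial whose value at $q_r^k$, for large $k$, is the action in $W_k$.

We have $\Delta X^+_{i,0}=1\otimes X^+_{i,0}+X^+_{i,0}\otimes\psi_i^+(0)$. So $\phi_{k,l}$ commutes with the $X^+_{i,0}$. It also preserves the grading by $\beta$. The embeddings $\iota_k\colon W_k\to W$ of Theorem A, normalized by $\iota_k(\omega_k)=\omega$, have the same two properties.

We claim that $\iota_k\phi_{k,l}=\iota_l$. This holds on $\omega_l$. Let $v\in W_l[\beta]$ with $\beta\ne0$. By induction on height, $\iota_k\phi_{k,l}(v)-\iota_l(v)$ is killed by all $X^+_{i,0}$. This vector lies in $\iota_m(W_m[\beta])$ for large $m$. It is therefore zero, since (b) holds in $W_m$ with zero modes only.

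By Theorem A(2), $W$ is thus Zhang's inductive limit. By Theorem A(1), $\rho_c$ is his action.

**The limit $c\to0$.** Zhang's other limit, the $Y$-module $L^+_{r,a}$, is not needed for Theorem B. It also follows from (3), by a count similar to that in [Z, §5].

Put $\lambda_j=w_j^+(0)$ and $\Lambda=\operatorname{diag}(\lambda_j)$. The matrix $\Lambda^{-1}\rho_c(T^+(z))$ gives the action of $Y$ on the tensor product of a one-dimensional $Y$-module with $W^{(r)}_{a;c}$. We check that it is polynomial in $c^2$.

The identity $T^+(z)=T_0^+-za\eta^2T_0^-$ holds on the KR modules, hence under every $\rho_c$, as in Step 3. For $i\le j$, the standard root vector formulas in $U_q(\mathfrak{gl}(M|N))$ say the following.

- The entry $(T_0^+)_{ij}$ is $K^+_{i,0}$ times a polynomial in the $X^+_{l,0}$.
- The entry $(T_0^-)_{ji}$ is a multilinear expression in $X^-_{i,0},\dots,X^-_{j-1,0}$, times $K^-_{i,0}$.

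So $\Lambda^{-1}\rho_c(T_0^+)$ is independent of $c$. In the cases $j\le r$, $i\le r<j$ and $r<i$, the factor $\eta^2/(\lambda_i\lambda_j)$ equals $1$, $c$ and $c^2$ respectively. Hence $\eta^2\lambda_j^{-1}\rho_c((T_0^-)_{ji})$ has the form $A$, $A+c^2A'$ or $c^2A$, with $A$ and $A'$ independent of $c$.

The relations of $Y$ therefore persist at $c=0$. The resulting module is $L^+_{r,a}$ by its definition in [Z].

## References

- [DF] J. Ding, I. Frenkel, *Isomorphism of two realizations of quantum affine algebra $U_q(\widehat{\mathfrak{gl}(n)})$*, Comm. Math. Phys. 156 (1993).
- [FT] M. Finkelberg, A. Tsymbaliuk, *Multiplicative slices, relativistic Toda and shifted quantum affine algebras*, Progr. Math. 330 (2019).
- [FH] E. Frenkel, D. Hernandez, *Baxter's relations and spectra of quantum integrable models*, Duke Math. J. 164 (2015).
- [FR] E. Frenkel, N. Reshetikhin, *The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras*, Contemp. Math. 248 (1999).
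- [H] D. Hernandez, *Representations of shifted quantum affine algebras*, arXiv:2010.06996.
- [HJ] D. Hernandez, M. Jimbo, *Asymptotic representations and Drinfeld rational fractions*, Compos. Math. 148 (2012).
- [HLL] P.-J. Hu, J.-R. Li, Y.-F. Luo, *Levendorskii-type finite presentations and coproducts of shifted quantum affine superalgebras*, arXiv:2610.05228.
- [K] V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.
- [MY] E. Mukhin, C. A. S. Young, *Affinization of category $\mathcal O$ for quantum groups*, Trans. Amer. Math. Soc. 366 (2014), arXiv:1204.2769.
- [N] A. Neguț, *Category $\mathcal O$ for quantum loop algebras*, arXiv:2501.00724.
- [Z] H. Zhang, *Asymptotic representations of quantum affine superalgebras*, SIGMA 13 (2017), 066, arXiv:1410.0837.
- [Z1] H. Zhang, *RTT realization of quantum affine superalgebras and tensor products*, Int. Math. Res. Not. (2016), arXiv:1407.7001.
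- [Z2] H. Zhang, *Fundamental representations of quantum affine superalgebras and R-matrices*, Transform. Groups 22 (2017).
- [Z3] H. Zhang, *Length-two representations of quantum affine superalgebras and Baxter operators*, arXiv:1612.09476.
- [Z4] H. Zhang, *Theta series for quantum loop algebras and Yangians*, arXiv:2307.04043.
- [ZY] Y.-Z. Zhang, *Comments on the Drinfeld realization of the quantum affine superalgebra $U_q[\mathfrak{gl}(m|n)^{(1)}]$ and its Hopf algebra structure*, J. Phys. A 30 (1997).
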